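\documentclass[aps,amsmath,amssymb,12pt]{revtex4}

\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{G\"odel-Type Dust Universes with Non-Einstein Backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\"odel-type metrics over an Einstein background describe dust with one particular coupling to the Maxwell field. We remove this restriction. For every weaker coupling, including neutral dust, and in every dimension $D\ge4$, we obtain infinite-dimensional families of geodesically complete G\"odel-type spacetimes whose density is bounded below by a positive constant. The main result concerns $D=4$, where we classify the solutions that are close to the G\"odel universe in a Sobolev norm across the vorticity lines. Each small square-integrable holomorphic quadratic differential on the hyperbolic plane determines exactly one of them. They live on $\RR^4$, and for an open dense set of directions in the parameter space the small solutions have only one Killing vector. All of these spacetimes contain closed timelike curves through every point.
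\end{abstract}

\maketitle

\section{\label{intro}Introduction}

The G\"odel universe \cite{god} is filled with rigidly rotating dust of positive density and has a negative cosmological constant. It is homogeneous and geodesically complete, and a closed timelike curve passes through each of its points \cite{he}. G\"odel noted that it is the only rotating, spatially homogeneous dust solution whose world lines are equidistant. It is natural to ask how much of this uniqueness is due to homogeneity.

G\"urses, Karasu and Sar{\i}o\u{g}lu \cite{gks} studied the metrics $g=h-u\otimes u$, where $u$ is a unit timelike Killing form and the background $h$ is a $(D-1)$-dimensional Einstein metric. They called them {\it G\"odel-type metrics}. Their main result is that $g$ solves the Einstein--Maxwell equations with charged dust whenever $f=du$ obeys the source-free Maxwell equation of $h$. Later papers treated a dilaton \cite{gs}, causality and geodesics \cite{ggks}, three dimensions \cite{gur}, and Einstein-aether theory \cite{gsen}. The construction works because the electromagnetic stress exactly cancels the stress due to rotation. It therefore fixes the charge of the dust, and it does not cover G\"odel's neutral dust, whose orbit space $\HH\times\RR$ is not Einstein. We keep the name G\"odel-type, but allow any background.

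Much less is known globally for neutral dust in four dimensions. When $\Lambda=0$, Ehlers related the rigidly rotating solutions to static vacuum metrics \cite{ehl,exact}. Complete stationary solutions in vacuum, and for several kinds of matter, obey Liouville theorems \cite{and,chen}, and we shall see that rigidly rotating dust does too when $\Lambda\ge0$. For $\Lambda<0$, Krasi\'nski studied solutions with three Killing vectors, and reduced those closest to ours to ordinary differential equations \cite{kra}. Linear perturbations of the G\"odel universe were analysed in \cite{bt}. We know of no earlier infinite-dimensional family of complete rigidly rotating neutral dust solutions in four dimensions, and of no earlier classification near G\"odel's solution without extra symmetry.

In this work we give both, for neutral dust and for every coupling weaker than that of \cite{gks}. We prove that the complete solutions near the G\"odel universe, in a sense made precise in Subsection \ref{statement}, are parametrized by a ball in the Hilbert space of square-integrable holomorphic quadratic differentials on $\HH$. We also compute their density to leading order and count their Killing vectors.

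The proof treats the direction of the vorticity as an evolution parameter. We split the equations as Moncrief \cite{mon} and Choquet-Bruhat and Moncrief \cite{cbm} did for Lorentzian $2+1$ gravity. Our problem is elliptic, so the evolution is ill-posed, and we select its bounded solutions in the spirit of Kirchg\"assner and Mielke \cite{kir}. The deformation theory of Biquard and Mazzeo for Einstein products \cite{bm} assumes that the factors have no $L^2$ zero modes, whereas here these modes are the parameters. The main difficulty is that the conformal structure of the surfaces across the vorticity keeps drifting, so the solution need not stay near any fixed product metric. A conservation law controls this drift.

In Section \ref{general} we derive the field equations for a general background, discuss causality, and deal with $D\ge5$, where known K\"ahler geometry suffices. Section \ref{four} contains the main result and its proof. We close with the questions that remain open.

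\section{\label{general}G\"odel-Type Metrics with General Backgrounds}

Let $(\Sigma,h)$ be a connected Riemannian manifold of dimension $D-1\ge3$, with Ricci tensor $r_{ij}$ and scalar curvature $r$. Given a one-form $A$ on $\Sigma$, we put
\begin{equation}
g=h-u\otimes u,\qquad u=dt+A,\qquad f=dA,\qquad f^2=f_{ij}f^{ij} \label{met}
\end{equation}
on $M=\RR\times\Sigma$. Every rigidly rotating neutral dust is locally of this form, since a geodesic flow without shear or expansion is a Killing flow.

\subsection{Solutions of Einstein's equations}

We take the Maxwell field to be $F=bf$, with a constant $b\ge0$, and consider
\begin{equation}
G_{\mu\nu}+\Lambda g_{\mu\nu}=\tfrac12T^F_{\mu\nu}+\rho\,u_\mu u_\nu,\qquad
T^F_{\mu\nu}=F_{\mu\alpha}F_\nu{}^\alpha-\tfrac14F^2g_{\mu\nu}. \label{ein}
\end{equation}
The dust is neutral for $b=0$, and \cite{gks} treats $b=1$.

The curvature of (\ref{met}) is computed in \cite{gks}. In an orthonormal frame with $e_0=\partial_t$ it gives
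\[
R_{00}=\tfrac14f^2,\qquad R_{0j}=\pm\tfrac12\nabla^if_{ij},\qquad R_{ij}=r_{ij}+\tfrac12f_{ik}f_j{}^k .
\]
With $\kappa=(1-b^2)/2$, the components of (\ref{ein}) are therefore $\nabla^if_{ij}=0$ and
\[
r_{ij}-\tfrac12rh_{ij}+\Lambda h_{ij}=-\kappa\left(f_{ik}f_j{}^k-\tfrac14f^2h_{ij}\right),\qquad
\rho=\tfrac12r-\Lambda+\tfrac18(3-b^2)f^2 .
\]
Eliminating $r$ by a trace, we find that (\ref{ein}) is equivalent to
\begin{equation}
\nabla^if_{ij}=0,\qquad
r_{ij}=-\kappa f_{ik}f_j{}^k+\frac{4\Lambda+\kappa f^2}{2(D-3)}\,h_{ij},\qquad
\rho=\frac{f^2}{4}+\frac{4\Lambda+\kappa f^2}{2(D-3)} . \label{red}
\end{equation}
The current $\nabla_\mu F^{\mu\nu}=\frac b2f^2u^\nu$ is comoving and the Lorentz force vanishes, so the matter equations hold as well. For $b=1$ the background is Einstein and decouples from $f$, which is the result of \cite{gks}. From now on we take $0\le b<1$, so that $0<\kappa\le\frac12$.

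\subsection{\label{ctc}Spacetimes containing closed timelike curves}

Along a geodesic of $g$, the quantity $u(\dot x)$ is constant and the projection to $\Sigma$ obeys a Lorentz force equation with constant speed \cite{gks,ggks}. If $u(\dot x)=0$, the projection is a geodesic of $h$. Hence $g$ is geodesically complete exactly when $h$ is complete.

It was argued in \cite{ggks} that rotation always produces closed causal curves. Some hypothesis is needed for this. On $\HH\times\RR$, a small multiple of the area form of $\HH$ has a primitive with $|A|<1$, and then $t$ is a time function. A lower bound on the density is enough, by the usual focusing argument.

{\it If a solution of (\ref{ein}) has a complete noncompact background and $\rho\ge\rho_0>0$, then a closed timelike curve passes through every point.}

To see this, suppose that $I^+(x)\ne M$ for some $x$. Every point of $M$ lies in both the future and the past of every world line of the dust. So each world line meets both $I^+(x)$ and its complement, and hence meets the achronal set $\partial I^+(x)$. Each point of $\partial I^+(x)$ other than $x$ lies on a null geodesic in $\partial I^+(x)$ that either starts at $x$ or is past inextendible (\cite{wald}, Theorem 8.1.6).

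Normalize the tangent $\ell$ of this geodesic by $|u(\ell)|=1$, so that its projection has unit speed. By (\ref{ein}), $R_{\mu\nu}\ell^\mu\ell^\nu\ge\rho_0$. Thus a segment of affine length greater than $L_0=\pi\sqrt{(D-2)/\rho_0}$ has conjugate points in its interior and is not achronal \cite{he}. By completeness the geodesic must start at $x$, and its length is at most $L_0$. Then $\Sigma$ is bounded and so compact, a contradiction. Hence $I^+(x)=M$, and in particular $x\in I^+(x)$.

\subsection{\label{high}Five and more dimensions}

Write $D=2m+1$ or $D=2m+2$, with $m\ge2$. Let $\Omega\subset\mathbb{C}^m$ be a small smooth perturbation of the ball. Cheng and Yau \cite{cy2} showed that $\Omega$ carries a complete K\"ahler metric with $r_{ij}=-h_{ij}$. Let $\omega$ be its K\"ahler form. Take $\Sigma=\Omega$ for odd $D$ and $\Sigma=\Omega\times\RR$ for even $D$, and put
\[
f=\omega/\sqrt\kappa,\qquad \Lambda=-m/2 .
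\]
Then $4\Lambda+\kappa f^2=0$, and (\ref{red}) holds with $\rho=m/(1-b^2)$.

The vector $\partial_t$ spans the only timelike eigenspace of the Ricci tensor. An isometry between two of these spacetimes therefore preserves $h$ and $\pm\omega$, and induces a holomorphic or antiholomorphic equivalence of the domains. Inequivalent perturbations of the ball form families of arbitrarily large dimension \cite{bsw}. We thus have an infinite-dimensional family of complete solutions on $\RR^D$ for each $D\ge5$.

This is the familiar construction of Lorentzian $\eta$-Einstein Sasakian metrics \cite{bgm}; homogeneous examples in higher dimensions appear in \cite{dmp}. For $m=1$ it gives only one solution, because of the Riemann mapping theorem.

\subsection{\label{fourdim}Four dimensions}

Let $D=4$, and pass to the universal cover of $\Sigma$. The one-form $\sqrt\kappa*f$ is closed and coclosed, so it equals $d\psi$ for a harmonic function $\psi$. With $w=|d\psi|^2$, equation (\ref{red}) and Bochner's formula give
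\[
r_{ij}=2\Lambda h_{ij}+\psi_i\psi_j,\qquad \tfrac12\Delta_hw=|\nabla^2\psi|^2+w(w+2\Lambda).
\]
On a complete manifold with Ricci curvature bounded below, a function $w\ge0$ with $\Delta w\ge2w(w-c)$, where $c\ge0$ is constant, satisfies $w\le c$ \cite{cy1}. Hence complete solutions with $\Lambda\ge0$ do not rotate.

For $\Lambda<0$ we rescale to $\Lambda=-\frac12$. The equations become
\begin{equation}
r_{ij}=-h_{ij}+\psi_i\psi_j,\qquad \Delta_h\psi=0, \label{base}
\end{equation}
and the density is
\begin{equation}
\rho=\rho_G-(1+\rho_G)(1-w),\qquad \rho_G=\frac1{1-b^2}. \label{dens}
\end{equation}
Complete solutions have $w\le1$. By the strong maximum principle, either $w<1$ everywhere or $w\equiv1$. In the second case $d\psi$ is parallel and $\Sigma=\HH\times\RR$. This gives G\"odel's universe for $b=0$, and its homogeneous charged version \cite{rt} for $b>0$. We call both the G\"odel solution. It has the largest possible density, and every other complete solution has $\rho<\rho_G$ everywhere.

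Equation (\ref{base}) does not contain $b$, so each of its solutions gives a spacetime for every $b\in[0,1)$.

\section{\label{four}Four-Dimensional Solutions Near the G\"odel Universe}

\subsection{\label{statement}The classification}

Let $(S,\gamma)$ be either $\HH$ or a closed oriented surface of curvature $-1$ and injectivity radius at least $1$. Norms and operators without a subscript naming another metric refer to $\gamma$. We write $W^j$ for the $L^2$ Sobolev spaces, with norms $\|\cdot\|_j$, and $t^\circ$ for the trace-free part of a symmetric tensor $t$. A trace-free, divergence-free symmetric tensor is called TT. It is the real part of a holomorphic quadratic differential.

We use three standard facts.
\begin{enumerate}
\item The operator $P=2-\Delta$ on functions and the operator $1-\Delta$ on vector fields are isomorphisms $W^{j+2}\to W^j$.
\item For $j\ge2$, $W^j$ is an algebra and embeds in the bounded $C^{j-2}$ tensors.
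\item TT tensors satisfy $\|p\|_j\le C_j\|p\|_0$.
\end{enumerate}
These follow from integration by parts and from local estimates on unit discs. So {\it their constants do not depend on $S$}. The same is true of every constant $C$ below.

Put $LY=\cL_Y\gamma-(\dv Y)\gamma$. Then $\dv LY=(\Delta-1)Y$, and the orthogonal projection $\Pi$ onto the square-integrable TT tensors is given by
\begin{equation}
t^\circ=\Pi t+LZ,\qquad (\Delta-1)Z=\dv t^\circ . \label{york}
\end{equation}
Let $\cT$ be the Hilbert space of square-integrable TT tensors on $\HH$. In the disc model its elements are $\operatorname{Re}(q\,d\zeta^2)$, with $q$ holomorphic and $\int|q|^2(1-|\zeta|^2)^2<\infty$.

Consider a complete solution of (\ref{base}) on $\RR^3$ for which $d\psi$ has no zeros. Write $N=e^\varphi=1/|d\psi|$, and let $\sigma$ and $K$ be the first and second fundamental forms of the level surfaces of $\psi$. We call the solution {\it $\delta$-close} to the G\"odel solution if every level surface is a disc on which $\sigma=e^{2\lambda}\gamma$, with $\gamma$ complete of curvature $-1$, and
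\[
\|\lambda\|_{12}+\|\varphi\|_{12}+\|K\|_{11}\le\delta .
\]
We call $p=\Pi K$ the {\it Hopf differential} of the level surface.

\medskip
\noindent{\bf Theorem.} {\it There are constants $\delta\ge\eps_0>0$ and $C$ with the following property. For every $p_0\in\cT$ with $\eps=\|p_0\|_0\le\eps_0$ there is a $\delta$-close solution of (\ref{base}), with an isometric identification of $(\{\psi=0\},\gamma)$ with $\HH$, whose Hopf differential on $\{\psi=0\}$ is $p_0$. It is unique up to an isometry preserving $\psi$ and this identification. It is $C\eps$-close, and on every level surface}
\begin{equation}
\big\|\varphi-P^{-1}|p|^2\big\|_{12}\le C\eps^3 . \label{lead}
\end{equation}

Since $\|p\|_0\le\|K\|_0$, every $\eps_0$-close solution occurs in this list. Existence is proved in Subsections \ref{evol} to \ref{limit}, and uniqueness in Subsection \ref{unique}. Throughout, $\delta$ and $\eps$ are taken sufficiently small.

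\subsection{\label{evol}The field equations along the vorticity}

We use $z=\psi$ as a coordinate, denote $\partial_z$ by a prime, and write
\begin{equation}
h=N^2dz^2+\sigma_{ab}(dx^a+X^adz)(dx^b+X^bdz),\qquad \sigma=e^{2\lambda}\gamma . \label{adm}
\end{equation}
Here $\gamma(z)$ is a path of hyperbolic metrics whose velocity $v=\gamma'$ is TT. The area form of $\gamma$ is then independent of $z$.

Let $\cD=\partial_z-\cL_X$ and $k=K^\circ$. Define $H$ and $\theta$ by
\begin{equation}
\cD\varphi=NH,\qquad \cD\sigma=2Nk+\mu\sigma,\qquad \mu=NH+\theta . \label{kin}
\end{equation}
Then $\Delta_hz=\theta/N^2$, and $H$ is the mean curvature when $\theta=0$. The trace-free tangential part of $r_{ij}$ is $-\cB/N$, where
\[
\cB=(\cD k+\nabla^2_\sigma N)^\circ .
\]
By the Gauss, Codazzi and Riccati equations, (\ref{base}) is equivalent to $\theta=0$, $\cB=0$ and
\begin{align}
\cC&\equiv R_\sigma+|k|_\sigma^2+1+N^{-2}-\tfrac12H^2=0, \label{ham}\\
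\dv_\sigma k&=\tfrac12dH, \label{mom}\\
\cD H&=-\Delta_\sigma N-N\left(\tfrac12H^2+|k|_\sigma^2+N^{-2}-1\right). \label{ray}
\end{align}

We now show that it suffices to impose $\Pi\cB=0$ in place of $\theta=\cB=0$. Assume (\ref{kin})--(\ref{ray}). In the following calculation all operations refer to $\sigma$. We write $k^\sharp$ for $k$ with one index raised, and identify $\cB$ and $k$ with endomorphisms where needed. Since $2(k^\sharp)^2=|k|^2\,\mathrm{id}$, we have
\begin{equation}
\cD k^\sharp=\cB-\mu k-(\nabla^2N)^\circ,\qquad
\cD|k|^2=2\langle k,\cB\rangle-2\mu|k|^2-2\langle k,\nabla^2N\rangle . \label{Dk}
\end{equation}
The variation formula for scalar curvature and (\ref{mom}) give
\[
\cD R=2\dv\dv(Nk)-\Delta\mu-\mu R=2\langle k,\nabla^2N\rangle-H\Delta N-\Delta\theta-\mu R .
\]
Combining these with (\ref{ray}) and $\cD N^{-2}=-2H/N$, we get
\begin{equation}
\cD\cC=-\Delta\theta-(R+2|k|^2)\theta+2\langle k,\cB\rangle-NH\cC . \label{id1}
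\end{equation}

Next, the variation of the Christoffel symbols gives
\[
\cD\dv k=\dv(\cD k^\sharp)+k(\nabla\mu,\cdot)-\langle k,\nabla(Nk)\rangle .
\]
Using (\ref{Dk}), (\ref{mom}) and $\dv(\nabla^2N)^\circ=\frac12(d\Delta N+R\,dN)$, this becomes
\[
\cD\dv k=\dv\cB-\tfrac12\mu\,dH-\tfrac12d\Delta N-\left(\tfrac12R+|k|^2\right)dN-\tfrac12N\,d|k|^2 .
\]
Subtracting one half of the differential of (\ref{ray}) leaves
\begin{equation}
\cD\left(\dv k-\tfrac12dH\right)=\dv\cB-\tfrac12\theta\,dH-\tfrac12\cC\,dN . \label{id2}
\end{equation}
The left sides of (\ref{id1}) and (\ref{id2}) vanish, and so does $\cC$.

Suppose that $S$ is closed, that $\Pi\cB=0$, and that $\lambda,k,H,dH$ are small in the supremum norm. Then (\ref{id2}) and (\ref{york}) give $\|\cB\|_0\le C\|\theta\|_0$. By (\ref{ham}), $-R-2|k|^2\ge\frac12$. Multiplying (\ref{id1}) by $\theta$ and integrating, we get
\[
\|\theta\|_0^2\le C\sup|k|\,\|\theta\|_0^2 .
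\]
Hence $\theta=0$ and $\cB=0$.

On a closed surface there is also a conservation law. When $\theta=0$, the flux $\int N^{-1}dA_\sigma$ is independent of $z$. Integrating (\ref{ham}), using the Gauss--Bonnet theorem and subtracting twice the flux shows that
\begin{equation}
E=\int_S\left(|k|_\sigma^2+(1-N^{-1})^2-\tfrac12H^2\right)dA_\sigma \label{energy}
\end{equation}
is independent of $z$.

\subsection{\label{system}The reduced system}

Put $U=(\varphi,H)$ and $|U|_j=\|\varphi\|_{j+1}+\|H\|_j$, and use the same norm for any pair of functions. Let $s\ge4$ be an integer.

With $k=p+LY$, the constraints (\ref{mom}) and (\ref{ham}) read
\begin{align}
(\Delta-1)Y&=\tfrac12e^{2\lambda}\nabla H, \label{Y}\\
2\Delta\lambda+2&=e^{2\lambda}\left(1+e^{-2\varphi}-\tfrac12H^2\right)+e^{-2\lambda}|k|^2 . \label{lam}
\end{align}
At the origin their linearization in $(Y,\lambda)$ is $(\Delta-1,-2P)$. If $\|p\|_0$ and $|U|_{s-1}$ are small, the implicit function theorem therefore gives a unique small solution $(Y,\lambda)\in W^s\times W^{s+1}$, depending smoothly on $(p,U)$.

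The trace-free part of (\ref{kin}) is $v-LX=2e^{\varphi-2\lambda}k$. By (\ref{york}) it is equivalent to
\begin{equation}
v=\Pi(2e^{\varphi-2\lambda}k),\qquad X=(1-\Delta)^{-1}\dv(2e^{\varphi-2\lambda}k)\in W^s . \label{vX}
\end{equation}
Thus $\lambda,Y,k,v,X$ are functions of $(\gamma,p,U)$ on the same surface.

Now $\Pi$ annihilates $L(Y')$, $\nabla^2N$ and multiples of $\gamma$. Also
\begin{align*}
(LY)'&=L(Y')+\cL_Yv-(\dv Y)v,\\
(\nabla^2_\sigma N)^\circ&=(\nabla^2N-d\lambda\otimes dN-dN\otimes d\lambda)^\circ .
\end{align*}
So $\Pi\cB=0$, the definition of $H$, and (\ref{ray}) become
\begin{equation}
\gamma'=v,\qquad \Pi p'=Q_1,\qquad \varphi'=H+Q_2,\qquad H'=P\varphi+Q_3, \label{sys}
\end{equation}
where
\begin{align*}
Q_1&=\Pi\big(\cL_Xk-\cL_Yv+(\dv Y)v+d\lambda\otimes dN+dN\otimes d\lambda\big),\\
Q_2&=(e^\varphi-1)H+d\varphi(X),\\
Q_3&=dH(X)-(e^{\varphi-2\lambda}-1)\Delta\varphi-e^{\varphi-2\lambda}|d\varphi|^2\\
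&\quad-e^\varphi\left(\tfrac12H^2+e^{-4\lambda}|k|^2\right)+2(\sinh\varphi-\varphi).
\end{align*}
No $z$-derivatives occur on the right of (\ref{sys}). Differentiating (\ref{york}) shows that $\Pi'$ has norm at most $C\|v\|_0$ on the Sobolev spaces. The full derivative of $p$ is $p'=\Pi'p+Q_1$.

Write $Q=(Q_2,Q_3)$. It vanishes to second order at $(p,U)=0$. The norm $|U|_s$ is needed only in the two terms of $Q_2$ and the first two terms of $Q_3$. Each of these is linear in $H$, $d\varphi$, $dH$ or $\Delta\varphi$, with a coefficient in $W^s$ that is controlled by $\|p\|_0$ and $|U|_{s-1}$. Hence, if $\|p\|_0$, $|U|_{s-1}$ and $|\tilde U|_{s-1}$ are at most a small number $\eta$, then
\begin{equation}
\begin{split}
|Q(p,0)|_{s-1}&\le C\|p\|_0^2,\\
|Q(p,U)-Q(p,\tilde U)|_{s-1}&\le C\eta|U-\tilde U|_s+C\big(|U|_s+|\tilde U|_s\big)|U-\tilde U|_{s-1}.
\end{split}\label{Qlip}
\end{equation}
If $\|p\|_0\le2\eps$ and $|U|_{s-1}=O(\eps^2)$, the same formulas give
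\begin{equation}
\begin{gathered}
\lambda,\,Y,\,X=O(\eps^2),\qquad v=2p+O(\eps^3),\qquad Q_1=O(\eps^3),\\
\big|Q+(0,|p|^2)\big|_{s-1}\le C\eps^3+C\eps^2|U|_s .
\end{gathered}\label{size}
\end{equation}

\subsection{\label{linear}A linear estimate}

Let $\gamma(z)$, $z\in\RR$, be a locally Lipschitz path of hyperbolic metrics of injectivity radius at least $1$. Suppose that its velocity is TT and that $\sup_z\|v\|_0$ is small. For even $s$ and $0\le a\le\frac14$, put
\begin{align*}
\tn{U}_a&=\sup_ze^{-a|z|}\Big[|U(z)|_{s-1}+\Big(\int_z^{z+1}|U|_s^2\Big)^{1/2}\Big],\\
[J]_a&=\sup_ze^{-a|z|}\Big(\int_z^{z+1}|J|_{s-1}^2\Big)^{1/2}.
\end{align*}
We claim that if $[J]_a<\infty$, then $U'=(H,P\varphi)+J$ has a unique solution with $\tn{U}_a<\infty$, and
\begin{equation}
\tn{U}_a\le C[J]_a . \label{lin}
\end{equation}

Take first $s=0$, and write $J=(J_2,J_3)$. The system is equivalent to
\[
\varphi''-P\varphi=J_2'+J_3,\qquad H=\varphi'-J_2 .
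\]
The area form is independent of $z$, so the associated quadratic form is $\int(\varphi'^2+|d\varphi|^2+2\varphi^2)$. For $J$ supported in a bounded interval of $z$, the Lax--Milgram lemma gives a solution. Testing with $e^{-|z-z_0|}\varphi$ and using $|\varphi\varphi'|\le\frac12(\varphi^2+\varphi'^2)$, we obtain
\[
\int e^{-|z-z_0|}\big(\|\varphi'\|_0^2+\|\varphi\|_1^2\big)\,dz\le C\int e^{-|z-z_0|}\big(\|J_2\|_0^2+\|J_3\|_{-1}^2\big)\,dz .
\]
Since $2a<1$, this gives existence for general $J$ by truncation, uniqueness, and the bound for the integral term in $\tn{U}_a$. The equation bounds $\int_z^{z+1}|U'|_{-1}^2$, which gives the pointwise term.

For even $s>0$, use $P^{s/2}U$ as the unknown. It obeys the same system with source $P^{s/2}J$ and the extra term $(P^{s/2})'P^{-s/2}$ applied to the unknown. This operator has norm $O(\|v\|_0)$ on $W^0$ and $W^1$, so a Neumann series completes the proof.

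\subsection{\label{closed}Solutions over closed surfaces}

Fix $s=12$ and $T>0$. Let $(S,\gamma_0)$ be closed, with injectivity radius at least $e^{T+1}$, and let $p_0$ be a TT tensor on it with $\|p_0\|_0\le\eps$. We shall solve (\ref{sys}) on $|z|\le T$, with bounds independent of $S$ and $T$.

Choose an orthonormal basis $e_I$ of the TT tensors of $\gamma_0$. Let $\mathcal K$ be the set of pairs of continuous curves $(v^I(z),p^I(z))$ on $[-T,T]$ such that
\begin{itemize}
\item the Euclidean length of $(v^I)$ is at most $5\eps$;
\item the Euclidean length of $(p^I)$ is at most $2\eps$;
\item the Lipschitz constant of $(p^I)$ is at most $\eps$.
\end{itemize}
This set is closed and convex in the supremum norm.

Given a point of $\mathcal K$, solve
\[
\gamma'=v^Ie_I,\qquad \Pi e_I'=0
\]
for a path of hyperbolic metrics and a TT frame along it. The frame stays orthonormal, because the trace of a product of three trace-free symmetric $2\times2$ matrices is zero. These equations descend to ordinary differential equations on the frame bundle of Teichm\"uller space, which is finite-dimensional. A solution there lifts uniquely to a path of metrics with TT velocity \cite{tro}.

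As long as the injectivity radius is at least $1$, we have $\sup|\gamma'|\le C\eps\le1$, so lengths change by a factor of at most $e^{|z|}$. The injectivity radius therefore stays above $1$, and the path stays in a compact part of Teichm\"uller space. Thus the path exists on $[-T,T]$. Put $p=p^Ie_I$, and extend $\gamma$ and $p$ as constants to the left of $-T$ and to the right of $T$.

By (\ref{Qlip}) and (\ref{lin}), the contraction principle gives a unique solution of the last two equations of (\ref{sys}) on $\RR$ with
\begin{equation}
\tn{U}_0\le C_1\eps^2 , \label{Ubound}
\end{equation}
for a fixed constant $C_1$. From $(\gamma,p,U)$ compute $v$ by (\ref{vX}), and then $Q_1$. Define a new pair of curves by
\[
\hat v^I=\langle v,e_I\rangle_{L^2},\qquad
(\hat p^I)=\mathcal R\Big(p_0^I+\int_0^z\langle Q_1,e_I\rangle_{L^2}\Big),
\]
where $\mathcal R$ is the nearest-point retraction onto the ball of radius $2\eps$. By (\ref{size}), the new pair lies in $\mathcal K$.

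This map is continuous. Indeed, for fixed $S$ and $T$, the metric, its velocity and the frame depend continuously on the curves, in every $C^j(S)$ norm and uniformly in $z$. The fixed point of a uniform contraction also depends continuously on its parameters.

The image of the map is precompact. The curves $\hat p^I$ are uniformly Lipschitz. The equation bounds $\int_z^{z+1}|U'|_{s-1}^2$, so $U$ is uniformly H\"older continuous in the norm $|\cdot|_{s-1}$, and the curves $\hat v^I$ are equicontinuous. Schauder's theorem now gives a fixed point.

Consider the largest interval about $z=0$ on which the argument of $\mathcal R$ has length less than $2\eps$. On it, all of (\ref{sys}) holds. Differentiating (\ref{sys}) shows that each $z$-derivative costs one derivative along $S$. Since $s=12$, the fields in (\ref{adm}) have uniformly bounded derivatives up to order six, measured with $dz^2+\gamma$.

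By Subsection \ref{evol}, $h$ solves (\ref{base}) on this interval, and $E$ is conserved. From (\ref{Ubound}) and (\ref{size}), $E=\|p\|_0^2+O(\eps^4)$. Hence
\[
\|p(z)\|_0^2\le\eps^2+C\eps^4 .
\]
The argument of $\mathcal R$ therefore never reaches length $2\eps$, and the interval is all of $[-T,T]$.

Finally, put $U_1=(P^{-1}|p|^2,0)$. We have $p'=\Pi'p+Q_1=O(\eps^2)$ for $|z|<T$ and $p'=0$ for $|z|>T$, so $U_1'=O(\eps^3)$. The difference $U-U_1$ solves the linear system with source $Q+(0,|p|^2)-U_1'$. By (\ref{size}) and (\ref{lin}),
\begin{equation}
\tn{U-U_1}_0\le C\eps^3 . \label{U1}
\end{equation}

\subsection{\label{limit}Complete solutions on $\RR^3$}

Now let $p_0\in\cT$ have norm $\eps$. Surface groups are residually finite, so there are closed hyperbolic surfaces $S_n$ with injectivity radius at least $e^{n+1}$.

Let $\chi_n$ be a cutoff on $\HH$, with bounded gradient, which equals $1$ on the ball of radius $n-1$ and is supported in the ball of radius $n$. Transplant $\chi_np_0$ to $S_n$ and put $p_n=\Pi(\chi_np_0)$. Then $\|p_n\|_0\le\eps$, and by (\ref{york}),
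\[
\|p_n-\chi_np_0\|_0\le C\|\dv(\chi_np_0)\|_0\longrightarrow0 .
\]

Apply Subsection \ref{closed} with data $p_n$ and $T=n$, and lift the solutions to $\HH\times[-n,n]$. By Gronwall's inequality, on each bounded interval of $z$ the metrics $\gamma(z)$ are uniformly equivalent to $\gamma(0)$ and are bounded in every $C^j$ norm with respect to it. A subsequence of the solutions therefore converges in $C^5_{\rm loc}$ to a solution of (\ref{base}) on $\HH\times\RR$. In harmonic coordinates (\ref{base}) is an elliptic system, so the limit is smooth \cite{dk}.

Each $\gamma(z)$ is complete and hyperbolic, and $h\ge\frac12(dz^2+\gamma(z))$. A curve of finite length thus stays in a bounded range of $z$, and then in a compact set. So $h$ is complete.

The Sobolev bounds on each level surface pass to the limit by Fatou's lemma, because every ball in $\HH$ embeds in $S_n$ for large $n$. In particular, the solution is $C\eps$-close. We still have $k=p+LY$ with $p$ a TT tensor and $Y\in W^1$. So $p$ is the Hopf differential, and $p(0)=p_0$.

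The functions $P^{-1}|p|^2$ converge locally to an $L^2$ solution of the corresponding equation on $\HH$, and that solution is unique. Hence (\ref{U1}) gives (\ref{lead}). Choosing $\eps_0$ with $C\eps_0\le\delta$ finishes the proof of existence.

\subsection{\label{unique}Uniqueness}

We first put an arbitrary $\delta$-close solution in the form (\ref{adm}). The flow of $\nabla\psi/w$ is complete and gives coordinates with zero shift. The curvature is bounded by (\ref{base}). Local elliptic estimates then bound all derivatives of the curvature and of $d\psi$, so $\sigma(z)$ is a smooth path in bounded H\"older spaces. The function $\lambda$ solves the Liouville equation, whose linearization $P$ is invertible in these spaces. So $\lambda$ is also smooth in $z$.

Define $v$ and $X$ by (\ref{vX}). In the present coordinates, $\gamma'+\cL_X\gamma=v+\tau\gamma$ for a bounded function $\tau$. The variations $\gamma'$, $\cL_X\gamma$ and $v$ all preserve the curvature $-1$ to first order. Hence $P\tau=0$, and $\tau=0$. Coordinates moving with $\partial_z+X$ now give (\ref{adm}). The solution therefore satisfies (\ref{sys}).

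Take two $\delta$-close solutions with the same $\gamma(0)$ and $p(0)$, and mark the second with a tilde. We use $s=10$, so that $|U|_s,|\tilde U|_s\le C\delta$ for all $z$. All norms refer to $\gamma(z)$. Put
\[
V=\tilde U-U,\qquad d=\|\tilde\gamma-\gamma\|_s+\delta^{-1}\|\Pi(\tilde p-p)\|_0 .
\]
The function $d$ is finite and locally Lipschitz, by the Gronwall bounds of Subsection \ref{limit}, and $d(0)=0$.

There is a fixed $\delta_1>0$ such that the following comparisons hold wherever $d\le\delta_1$. The Sobolev norms of the two metrics are equivalent up to order $s$ on tensors and order $s+1$ on functions. The two Christoffel symbols differ by $O(\|\tilde\gamma-\gamma\|_s)$ in $W^{s-1}$. So the differences of the corresponding operators have norm $O(\|\tilde\gamma-\gamma\|_s)$ between the following spaces:
\begin{itemize}
\item $\Delta:W^{s+1}\to W^{s-1}$ on functions, and $\Delta:W^s\to W^{s-2}$ on vector fields;
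\item $L$ and $\dv:W^s\to W^{s-1}$, and $\dv:W^{s-1}\to W^{s-2}$.
\end{itemize}
We also have
\begin{equation}
\|\tilde\Pi t-\Pi t\|_s\le C\|\tilde\gamma-\gamma\|_s\|t\|_1 . \label{proj}
\end{equation}
To check this, write $t=y+\tilde LZ+c\tilde\gamma$, with $y=\tilde\Pi t$ and $c$ a function. The $\gamma$-trace and $\gamma$-divergence of $y$ are bounded by the right side of (\ref{proj}) in $W^s$ and $W^{s-1}$, respectively. By (\ref{york}), so is $y-\Pi y$ in $W^s$. The remaining difference
\[
\Pi t-\Pi y=\Pi\big((\tilde L-L)Z+c(\tilde\gamma-\gamma)\big)
\]
obeys the same bound.

Applying (\ref{proj}) to $\tilde p$ gives $\|\tilde p-p\|_s\le C\delta d$. Subtracting the two versions of (\ref{Y})--(\ref{vX}) gives
\[
\|\tilde\lambda-\lambda\|_{s+1}+\|\tilde Y-Y\|_s+\|\tilde X-X\|_s+\|\tilde v-v\|_s\le C(\delta d+|V|_{s-1}).
\]
Each term of $Q_1$ has two small factors, so $\|\tilde Q_1-Q_1\|_0\le C\delta(\delta d+|V|_{s-1})$. Moreover,
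\[
\big(\Pi(\tilde p-p)\big)'=\Pi'(\tilde p-p)+(\Pi-\tilde\Pi)\tilde p'+\tilde Q_1-Q_1,\qquad \|\tilde p'\|_s\le C\delta^2 .
\]
The norms themselves change at a relative rate $O(\delta)$. Therefore
\begin{equation}
|d'|\le C\delta d+C|V|_{s-1}. \label{dode}
\end{equation}
Similarly, $V$ solves the linear system of Subsection \ref{linear} with source $J=\tilde Q-Q+(0,(\tilde P-P)\tilde\varphi)$, and
\begin{equation}
|J|_{s-1}\le C\delta(|V|_s+d). \label{Jest}
\end{equation}

Suppose that $d\le\delta_1$ on $[-T,T]$. By (\ref{dode}) this is true for $T=2$. Put $d_*=\sup_{|z|\le T}e^{-|z|/4}d$. Let $\chi(z)$ be a cutoff with bounded derivative, supported in $[-T,T]$ and equal to $1$ on $[1-T,T-1]$. Applying (\ref{lin}) and (\ref{Jest}) to $\chi V$, we get
\[
\tn{\chi V}_{1/4}\le C\delta\big(\tn{\chi V}_{1/4}+d_*+e^{-T/4}\big).
\]
We absorb the first term on the right, and use $|V|_{s-1}\le C\delta$ where $\chi\ne1$. This gives
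\[
|V(z)|_{s-1}\le C\delta\,e^{|z|/4}\big(d_*+e^{-T/4}\big),\qquad |z|\le T .
\]
Integrating (\ref{dode}) from $z=0$ yields $d_*\le C\delta(d_*+e^{-T/4})$. Hence
\[
d(z)\le C\delta\,e^{(|z|-T)/4},\qquad |z|\le T .
\]
If $C\delta<\delta_1$, continuity shows that $d\le\delta_1$ for all $z$. Letting $T\to\infty$ gives $d=0$ and $V=0$. The two solutions coincide, and the Theorem is proved.

\subsection{\label{sym}The spacetimes and their symmetries}

Given $p_0$ and $b\in[0,1)$, choose $A$ on $\RR^3$ with $dA=*d\psi/\sqrt\kappa$. Then (\ref{met}) is a geodesically complete solution of (\ref{ein}) on $\RR^4$. By (\ref{dens}) and (\ref{lead}), its density is
\begin{equation}
\rho=\rho_G-(1+\rho_G)\Big[\,2\,(2-\Delta)^{-1}|p|^2+O(\eps^3)\Big] \label{rho}
\end{equation}
uniformly. In particular $\rho\ge\frac12\rho_G$ for small $\eps$, and Subsection \ref{ctc} gives closed timelike curves through every point. Along each level surface, $\rho$ tends to $\rho_G$ at infinity. If $p_0\ne0$, then $\nabla^2\psi\ne0$, and so $\rho<\rho_G$ everywhere.

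The Ricci eigenvalue of $\partial_t$ is close to $-\rho_G\le-1$, while the other three are at least $-C\eps^2$. So every isometry preserves $\pm u$ and descends to an isometry of $h$, which preserves $\pm d\psi$ by (\ref{base}). The data $p_0$ can thus be read off from the spacetime, up to a sign, a choice of level surface and an isometry of $\HH$. A given spacetime accounts for at most a four-parameter set in $\cT$, and the family is infinite-dimensional.

Let $p_0\ne0$, and let $\xi$ be a Killing vector of $h$. Then $\xi(\psi)$ is constant. If this constant is zero, the flow of $\xi$ acts on $\{\psi=0\}$ by isometries of $\HH$ that preserve $p_0$. A noncompact one-parameter group cannot preserve a nonzero integrable density $|p_0|^2$. The rotation group cannot preserve $p_0$ either, since $\zeta^nd\zeta^2$ has weight $n+2>0$. So $\xi$ vanishes on a surface, and hence everywhere. The spacetime therefore has at most two independent Killing vectors.

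If $\xi(\psi)\ne0$, all the level surfaces are congruent. Then, for each integer $j\ge1$,
\[
M_j(z)=\int|k|_\sigma^{2j+2}\,dA_\sigma
\]
is constant. On the other hand, (\ref{Dk}) with $\cB=\theta=0$, together with (\ref{size}) and (\ref{lead}), gives
\[
M_j'(0)=-2(j+1)I_j(p_0)+O(\eps^{2j+4}),\qquad
I_j(p)=\int_{\HH}|p|^{2j}\big\langle p,\nabla^2P^{-1}|p|^2\big\rangle\,dA .
\]
Here $I_j$ is a continuous homogeneous polynomial of degree $2j+3$ on $\cT$. We show that it is not identically zero for some $j$.

Take $p=\operatorname{Re}\big((1+c\zeta^2)d\zeta^2\big)$ with $0<c<1$, and write $\zeta=\varrho e^{i\vartheta}$. Up to a positive factor,
\[
|p|^2=(1-\varrho^2)^4\big(1+c^2\varrho^4+2c\varrho^2\cos2\vartheta\big),
\]
which has its only global maximum at the origin and tends to zero at infinity. The function $P^{-1}|p|^2$ is a radial function plus a term $y(\varrho)\cos2\vartheta$. The Green function of $P$ in this angular mode is a product of two positive radial solutions, and the regular one behaves as $\varrho^2$. The source is positive, so $y=y_0\varrho^2+O(\varrho^4)$ with $y_0>0$.

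The radial part has a pure-trace Hessian at the origin. Hence $\langle p,\nabla^2P^{-1}|p|^2\rangle$ is positive there. As $j\to\infty$, the weight $|p|^{2j}$ concentrates at the origin, so $I_j(p)>0$ for large $j$.

Fix such a $j$. The set where $I_j\ne0$ is an open dense cone in $\cT$. If $p$ lies in this cone and $p_0$ is a sufficiently small nonzero multiple of $p$, then $M_j'(0)\ne0$. For these solutions, the only Killing vectors of the spacetime are the constant multiples of $\partial_t$.

\section{Conclusion}

Complete G\"odel-type dust solutions with positive density do not need the Einstein background or the tuned charge of \cite{gks}. For every $0\le b<1$ and every $D\ge4$ they form infinite-dimensional families. In four dimensions we have classified the solutions near G\"odel's by their Hopf differentials. So the uniqueness of the G\"odel universe depends on homogeneity, while its closed timelike curves do not. Among complete solutions with a given $\Lambda$ and $b$, it is singled out by having the largest density.

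If $Q_1$ and the corrections to $v=2p$ are dropped, the first two equations of (\ref{sys}) become the Weil--Petersson geodesic equation \cite{tro}, here on the universal Teichm\"uller space of \cite{tt}. The operator in (\ref{rho}) is the one in Wolpert's formula for the Weil--Petersson curvature \cite{wol}. To leading order, then, these universes are Weil--Petersson geodesics traversed along the vorticity.

Our classification is local. We have not treated large Hopf differentials, or bounded ones that are not square-integrable, for which (\ref{energy}) gives no control. It would be interesting to know how far the family extends before the density reaches zero.

\end{document}
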